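\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\title{Global weak solutions for multi-velocity mixtures of compressible fluids with full viscosity matrices}
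\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mixtures of viscous compressible fluids in which each constituent has its own density, velocity and pressure, in a bounded domain of dimension $N=2,3$. For two constituents with pressures $a_i\rho_i^\gamma$, $\gamma>N/2$, we construct global weak solutions for all data of finite energy and all symmetric positive definite viscosity matrices. Earlier multidimensional results for large data neglect inertia, require a triangular matrix of total viscosities, or transport all the densities by one velocity. We also treat any number of constituents under an algebraic condition. The proof uses a matrix version of the effective velocity of B. Haspot, together with a new measure of the density oscillations whose evolution does not involve the divergence of the limit velocities.
\end{abstract}

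\section{Introduction}
In the continuum theory of mixtures (see \cite{RT,MP13}), $K$ barotropic fluids sharing a domain $\Omega$ obey the system
\begin{equation}\label{sys}
\begin{cases}
\p_t\rho_i+\dv(\rho_iu_i)=0,\\[1mm]
\p_t(\rho_iu_i)+\dv(\rho_iu_i\otimes u_i)+\n P_i(\rho_i)\\
\qquad=\displaystyle\sum_{j=1}^K\big(\mu_{ij}\Delta u_j+(\lambda_{ij}+\mu_{ij})\n\dv u_j+\kappa_{ij}(u_j-u_i)\big)+\rho_if_i,\\[1mm]
u_i|_{\p\Omega}=0,\qquad(\rho_i,\rho_iu_i)|_{t=0}=(\rho_{0,i},q_{0,i}),
\end{cases}
\end{equation}
for $1\le i\le K$. The unknowns are the densities $\rho_i\ge0$ and the velocities $u_i\in\R^N$. We take $\Omega\subset\R^N$ smooth and bounded, with $N\in\{2,3\}$. The drag coefficients $\kappa_{ij}=\kappa_{ji}\geq0$ and the viscosities are constant. We always assume that
\begin{equation}\label{hyp}
\begin{gathered}
P_i(s)=a_is^{\gamma_i},\qquad a_i>0,\qquad\gamma_i>N/2,\\
\bmu=(\mu_{ij})\ \text{ and }\ \bnu=(\nu_{ij})=(\lambda_{ij}+2\mu_{ij})\ \text{ are positive definite.}
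\end{gathered}
\end{equation}
Positive definiteness refers to the quadratic form, and symmetry is not required. The matrix $\bnu$ is called the matrix of total viscosities. The time $T>0$ is arbitrary, $Q=(0,T)\times\Omega$, and the data satisfy
\begin{equation}\label{data}
0\le\rho_{0,i}\in L^{\gamma_i}(\Omega),\quad q_{0,i}=0\text{ on }\{\rho_{0,i}=0\},\quad\frac{|q_{0,i}|^2}{\rho_{0,i}}\in L^1(\Omega),\quad f_i\in L^\infty(Q).
\end{equation}

For one fluid, global weak solutions were constructed by P.-L. Lions \cite{L}, and in the range $\gamma>N/2$ by E. Feireisl, A. Novotn\'y and H. Petzeltov\'a \cite{FNP,F}. Smaller exponents are the subject of the recent preprints \cite{HPZ,LZ}. The theory rests on the weak continuity of the effective viscous flux, whose role was also recognized by D. Serre \cite{S} and D. Hoff \cite{Ho}. It has been extended to several densities carried by a single velocity, see \cite{VWY,NP}.

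Much less is known with several velocities. J. Frehse, S. Goj and J. M\'alek \cite{FGM} and J. Frehse and W. Weigant \cite{FW} studied related models without inertia. N. Kucher, A. Mamontov and D. Prokudin \cite{KP,KMP} obtained steady solutions, with the convective terms, when $\bnu$ is triangular. The densities can then be treated one after the other. Mamontov and Prokudin \cite{MP18} reached general matrices in the unsteady case for a modified model, with a common pressure and with transport by the mean velocity. The difficulties caused by a general matrix in (\ref{sys}) are discussed in \cite{MP13}. To our knowledge, existence for large data in dimension $N\ge2$ has remained open, even for two fluids with the same pressure law, as soon as $\nu_{12}\nu_{21}\neq0$.

To state our results, we introduce the energy and the bilinear form of the dissipation:
$$E=\sum_i\int_\Omega\Big(\frac12\rho_i|u_i|^2+\frac{P_i(\rho_i)}{\gamma_i-1}\Big)dx,$$
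$$\cL(u,\Psi)=\sum_{i,j}\int_\Omega\big(\mu_{ij}\curl u_j\cdot\curl\Psi_i+\nu_{ij}\dv u_j\dv\Psi_i+\kappa_{ij}(u_i-u_j)\cdot\Psi_i\big)dx.$$
We extend $(\rho_i,u_i)$ to $\widetilde Q=(-1,T)\times\R^N$, by zero outside $\Omega$ and by $(\rho_{0,i},0)$ for $t<0$. Let $\cB$ be the set of functions $b\in C^1([0,\infty))$ which are constant near infinity.

\begin{definition}\label{def}
A finite energy weak solution of (\ref{sys}) is a family $(\rho_i,u_i)$ with
$$0\le\rho_i\in C_w([0,T];L^{\gamma_i}),\quad u_i\in L^2(0,T;H^1_0(\Omega)),\quad\rho_iu_i\in C_w([0,T];L^{\frac{2\gamma_i}{\gamma_i+1}}),$$
which takes the initial data and has the following properties.
\begin{itemize}
\item The momentum equations hold in $\mathcal D'(Q)$.
\item The mass equations hold in $\mathcal D'(\widetilde Q)$, and so does, for every $b\in\cB$,
\begin{equation}\label{ren}
\p_tb(\rho_i)+\dv(b(\rho_i)u_i)+(\rho_ib'(\rho_i)-b(\rho_i))\dv u_i=0.
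\end{equation}
\item For almost every $t$, $\ E(t)+\int_0^t\cL(u,u)\le E(0)+\sum_i\int_0^t\int_\Omega\rho_if_i\cdot u_i$.
\end{itemize}
\end{definition}

Our main result is the following.

\begin{theorem}\label{th1}
Let $K=2$ and assume (\ref{hyp}), with $\gamma_1=\gamma_2$. Suppose that $\bnu$ is symmetric or, more generally, that $|\nu_{12}\nu_{21}|<\nu_{11}\nu_{22}$. Then for every $T>0$ and all data satisfying (\ref{data}), system (\ref{sys}) has a finite energy weak solution on $(0,T)$.
\end{theorem}

\begin{remark}
Neither the data nor the viscous coupling need be small, and either constituent may have vacuum. Symmetry of $\bnu$ is Onsager's reciprocity relation. In dimension three the theorem covers two monatomic gases, for which $\gamma_1=\gamma_2=5/3$.
\end{remark}

Our starting point is an idea of B. Haspot \cite{H}, introduced for strong solutions of the one-fluid system in critical Besov spaces. He absorbs the pressure into the viscous term by working with the effective velocity $u-\nu^{-1}\n\Delta^{-1}P(\rho)$. For a mixture the corresponding unknowns are
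\begin{equation}\label{eff}
v_i=u_i-\sum_j(\bnu^{-1})_{ij}\n\Delta^{-1}P_j(\rho_j).
\end{equation}
We show that the decoupling survives at the level of the energy space. Along a sequence of solutions, $\dv v_i$ is asymptotically uncorrelated with every density, although the densities follow different flows. Hence the density oscillations are driven by $\bnu^{-1}$ applied to the pressure oscillations. We then build a functional on which this coupling has a sign. The property of $\bnu$ that we need is the following, where $x^{[\alpha]}=|x|^\alpha\,{\rm sgn}\,x$.

\begin{definition}
An invertible matrix $\bnu$ is $\gamma$-dissipative if there are weights $w_i>0$ such that
\begin{equation}\label{diss}
\sum_iw_i\,x_i^{[1/\gamma]}(\bnu^{-1}x)_i>0\qquad\text{for all }x\ne0.
\end{equation}
\end{definition}

Theorem \ref{th1} is a consequence of a statement on any number of fluids.

\begin{theorem}\label{th2}
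Assume (\ref{hyp}). Suppose that $\{1,\dots,K\}$ splits into consecutive groups $I_1,\dots,I_L$, $L\geq1$, for which $\bnu$ is block lower triangular. Suppose that $\gamma_i$ has a constant value $\gamma^{(l)}$ on $I_l$, and that the $l$-th diagonal block of $\bnu$ is $\gamma^{(l)}$-dissipative. Then:
\begin{enumerate}
\item For all data satisfying (\ref{data}), system (\ref{sys}) has a finite energy weak solution.
\item If a sequence of such solutions has the same forces, bounded initial energies, and initial densities converging in $L^1(\Omega)$, then its densities are relatively compact in $L^1(Q)$.
\end{enumerate}
\end{theorem}

Groups with one element give the triangular case, with arbitrary exponents. A single group gives the following fully coupled examples.

\begin{corollary}\label{cor}
Assume (\ref{hyp}) with a common exponent $\gamma$, and let $A=\bnu^{-1}$. Theorem \ref{th2} applies, for any $K$, in each of these cases:
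\begin{enumerate}
\item the matrix with zero diagonal and off-diagonal entries $|A_{ij}|/A_{ii}$ has spectral radius less than one;
\item $\bnu$ is the sum of a positive diagonal matrix and a matrix $\zeta\otimes\zeta$, $\zeta\in\R^K$;
\item $N=2$, $\bnu$ is any positive definite matrix, and $1<\gamma<\gamma_0$ for some $\gamma_0(\bnu)>1$.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not treat different exponents inside a fully coupled group, nor every positive definite $\bnu$ when $K\ge3$. These restrictions are used only in inequality (\ref{sign}).
\end{remark}

Section \ref{s2} collects the tools. Section \ref{s3} establishes the decoupling property of the effective velocities. Section \ref{s4} defines the oscillation functional and computes its evolution. The theorems and the corollary are proved in Section \ref{s5}. Two lemmas on matrices are placed in an appendix.

\section{Young measures and renormalization}\label{s2}
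We write $L^p(X)$ for $L^p(0,T;X)$, and $C_w$ for weak continuity in time. The letter $C$ denotes constants which may change from line to line. We fix a smooth concave nondecreasing function $T_1$ with $T_1(s)=s$ on $[0,1]$ and $T_1=2$ on $[3,\infty)$, and we set $T_k(s)=kT_1(s/k)$. Then $0\le T_k'\le1$ and $sT_k'(s)\le T_k(s)$.

The operator $\n\Delta^{-1}$ is the convolution with the gradient of the Newtonian kernel. On functions supported in a fixed ball it is bounded from $L^p$ to $W^{1,p}_{loc}$, for $1<p<\infty$.

Let $\gamma_*=\min_i\gamma_i$ and $\ell=2\gamma_*/(\gamma_*-1)$. The condition $\gamma_*>N/2$ and H\"older's inequality give
\begin{equation}\label{ell}
H^1(\Omega)\subset L^{\ell_1}(\Omega)\ \text{ for some }\ell_1>\ell,\qquad\int_\Omega\rho|g|^2\le\|\rho\|_{L^{\gamma_*}}\|g\|_{L^\ell}^2.
\end{equation}

We use Young measures in the following form (see \cite{Ba}).

\begin{proposition}\label{young}
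Let $(z^n)$ be bounded in $L^1(\widetilde Q;\R^m)$. There are a subsequence and a measurable family of probability measures on $\R^m$, indexed by $(t,x)$, with the following property. Write $\la g\ra(t,x)$ for the mean of $g$. If $g$ is continuous and $g(z^n)$ is equi-integrable on a bounded set, then $g(z^n)\rightharpoonup\la g\ra$ in $L^1$ of this set. Moreover $\int\la g\ra\le\liminf\int g(z^n)$ for continuous $g\ge0$. A component of $z^n$ converges locally in measure if and only if its law is almost everywhere a Dirac mass.
\end{proposition}

Variances and covariances refer to these measures. Recall that $\Cov(g,h)$ is half the mean of $(g(z)-g(z'))(h(z)-h(z'))$ over two independent copies $z,z'$.

For $u\in L^2(-1,T;H^1(\R^N))$ and $g\in L^2_{loc}(\widetilde Q)$, the material derivative is the distribution
$$D_ug=\p_tg+\dv(gu)-g\dv u.$$
The commutator lemma of R. DiPerna and P.-L. Lions \cite[Lemma II.1]{DL} gives the chain rule.

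\begin{proposition}\label{chain}
Let $g=(g_1,\dots,g_m)\in L^2_{loc}$ with $D_ug\in L^1_{loc}$, and let $\Theta\in C^1(\R^m)$. If $g$ or $\n\Theta$ is bounded, then $D_u\Theta(g)=\n\Theta(g)\cdot D_ug$.
\end{proposition}

Approximating $x_+$ by $C^1$ functions whose derivatives converge boundedly and everywhere to $1_{x>0}$, we deduce
\begin{equation}\label{min}
D_u\min(g_1,g_2)=1_{g_1\le g_2}D_ug_1+1_{g_1>g_2}D_ug_2.
\end{equation}

\section{Estimates for the effective velocities}\label{s3}
We work with a family of systems which contains (\ref{sys}) and its approximations. By Lemma \ref{tau}, for small $\tau>0$ the matrix
$$\bC={\rm Id}-\tau\bnu^{-1}$$
has Euclidean operator norm $|\bC|<1$. We fix such a $\tau$. For $\delta>0$, let $J_\delta$ be the convolution in $x$ with a smooth even probability density supported in $\{|x|\le\delta\}$, and let $J_0={\rm Id}$. We define an operator on $L^2(\R^N;\R^K)$ by
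\begin{equation}\label{nud}
\bnu_\delta=\tau\sum_{k\ge0}(\bC J_\delta)^k,\qquad\text{so that}\qquad\bnu_\delta^{-1}=\tau^{-1}({\rm Id}-\bC J_\delta),\qquad\bnu_0=\bnu.
\end{equation}
These operators are uniformly bounded. As $\delta\to0$, they and their adjoints converge strongly to $\bnu$ and its transpose. They are uniformly coercive: if $g=\bnu_\delta d$, then
$$(g,d)_{L^2}\ge\tau^{-1}(1-|\bC|)\|g\|_{L^2}^2\ge\tfrac\tau4(1-|\bC|)\|d\|_{L^2}^2.$$

Let $\cL_\delta$ be the form $\cL$ with $\sum_j\nu_{ij}\dv u_j$ replaced by $(\bnu_\delta\dv u)_i$, where $\dv u=(\dv u_j)_j$. It is bounded and coercive on $H^1_0$, uniformly in $\delta$. Let $\Gamma=12+\max_i\gamma_i$. We call $(S_\delta)$ the system (\ref{sys}) with the dissipation $\cL_\delta$ and the pressures
$$P_i^\delta(s)=P_i(s)+\delta s^\Gamma.$$
Its solutions are defined as in Definition \ref{def}, with $\frac{\delta}{\Gamma-1}\sum_i\int\rho_i^\Gamma$ added to the energy.

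In this section and the next, we make the following assumption.
\begin{itemize}
\item[$(\mathcal H)$] We have $0\le\delta_n\to0$, and $(\rho^n,u^n)$ is a finite energy weak solution of $(S_{\delta_n})$. The initial energies are bounded, and $\rho^n_{0}\to\rho_0$ in $L^1(\Omega)$.
\end{itemize}
We write $J_n=J_{\delta_n}$, $\bnu_n=\bnu_{\delta_n}$ and $p^n=(P_i(\rho_i^n))_i$.

By the energy inequality, $P_i^{\delta_n}(\rho^n_i)$ and $\rho_i^n|u_i^n|^2$ are bounded in $L^\infty(L^1)$, and $u^n$ is bounded in $L^2(H^1_0)$. The equations give equicontinuity in time in negative Sobolev spaces. Along a subsequence, therefore, $u^n\rightharpoonup u$ in $L^2(H_0^1)$, while $\rho_i^n$, $\rho_i^nu_i^n$ and $b(\rho_i^n)$, $b\in\cB$, converge in $C_w([0,T];L^p(\Omega))$. Here $p$ is respectively $\gamma_i$, $2\gamma_i/(\gamma_i+1)$ and any large finite number. These spaces embed compactly in $H^{-1}(\Omega)$, so we can pass to the limit in the products of the three quantities with $u_i^n$. In particular $\rho_i^nu_i^n\rightharpoonup\rho_iu_i$, the convective terms converge, and
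\begin{equation}\label{kin}
\int_Q\rho_i^n|u_i^n-U|^2\longrightarrow\int_Q\rho_i|u_i-U|^2\qquad\text{for all }U\in C_c^\infty(Q).
\end{equation}

By mollification and (\ref{ell}), a field $\Psi$ with compact support in $Q$ may be used as a test function in a momentum equation provided that
$$\Psi\in L^\infty(W^{1,p})\ \text{ for all }p<\infty,\qquad\dv\Psi\in L^\infty(Q),\qquad\p_t\Psi\in L^2(L^\ell).$$
We begin with the usual gain of integrability.

\begin{lemma}\label{press}
For some $\theta>0$, the sequence $(\rho_i^n)^{\gamma_i+\theta}+\delta_n(\rho_i^n)^{\Gamma+\theta}$ is bounded in $L^1_{loc}(Q)$. Hence $p^n$ and $J_np^n$ are locally equi-integrable in $Q$, and $\delta_n(\rho_i^n)^\Gamma\to0$ in $L^1_{loc}(Q)$.
\end{lemma}

\begin{proof}
We drop $i$ and $n$. Let $b(s)=(1+T_k(s))^\theta-1$ with $\theta<1$, so that $0\le sb'\le b\le s^\theta$. Then $b(\rho)$ is bounded in $L^\infty(L^{\gamma/\theta})$. The field $\psi=\n\Delta^{-1}b(\rho)$ satisfies
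$$\p_t\psi=-\n\Delta^{-1}\big(\dv(b(\rho)u)+(\rho b'(\rho)-b(\rho))\dv u\big).$$
Let $0\le\va\in C_c^\infty(Q)$ and $\Psi=\va\psi$. By (\ref{ell}), for small $\theta$ the field $\Psi$ is bounded in $L^\infty(H_0^1\cap L^\infty)$, and $(\p_t+u\cdot\n)\Psi$ is bounded in $L^2(L^\ell)$, uniformly in $n$ and $k$. Testing the momentum equation with $\Psi$, we see that every term other than $\int\va P^{\delta}(\rho)b(\rho)$ is bounded by the energy estimates. We let $k\to\infty$.
\end{proof}

For $(S_{\delta_n})$ the effective velocities (\ref{eff}) are $v^n=u^n-\n\Delta^{-1}\bnu_n^{-1}p^n$. The important point in the next statement is that $i$ and $j$ may differ.

\begin{proposition}\label{flux}
Let $b\in\cB$ and $1\le i,j\le K$. Let $h^n$ be the difference between $b(\rho_j^n)$ and its weak limit, and let $G^n=\bnu_n\dv u^n-p^n$. Then for all $\va\in C_c^\infty(Q)$,
\begin{equation}\label{fl}
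\int_Q\va\,G_i^nh^n\to0\qquad\text{and}\qquad\int_Q\va\,h^n\dv v_i^n\to0.
\end{equation}
\end{proposition}

\begin{proof}
The functions $h^n$ are uniformly bounded, vanish outside $\Omega$, and tend to zero in $C_w([0,T];L^p)$ for all finite $p$. By (\ref{ren}) and its weak limit, $\p_th^n=\dv F^n+g^n$, where $F^n$ and $g^n$ vanish outside $\Omega$ and are bounded in $L^2(L^\ell)$ and $L^2(L^2)$ respectively.

Let $\tilde h^n$ be either $h^n$ or $J_nh^n$, and put $\Psi^n=\va\n\Delta^{-1}\tilde h^n$. Then $\Psi^n$ is bounded in $L^\infty(W^{1,p})$ for all finite $p$, and $\p_t\Psi^n$ is bounded in $L^2(L^\ell)$. Since $\n\Delta^{-1}\tilde h^n\to0$ uniformly on $Q$,
\begin{equation}\label{unif}
\Psi^n\to0,\qquad\curl\Psi^n\to0,\qquad\dv\Psi^n-\va\tilde h^n\to0\qquad\text{uniformly.}
\end{equation}
Write $D^n=\p_t+u_i^n\cdot\n$. By (\ref{ell}), $\sqrt{\rho_i^n}\,D^n\Psi^n$ is bounded in $L^2(Q)$.

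For $U\in C_c^\infty(Q;\R^N)$, we test the $i$-th mass equation with $U\cdot\Psi^n$. This gives
$$\int_Q\rho_i^nu_i^n\cdot D^n\Psi^n=\int_Q\rho_i^n(u_i^n-U)\cdot D^n\Psi^n-\int_Q\rho_i^n\Psi^n\cdot D^nU.$$
The last integral tends to zero. By (\ref{kin}), the upper limit of the modulus of the left side is at most
$$C\|\sqrt{\rho_i}(u_i-U)\|_{L^2(Q)}\le C\|u_i-U\|_{L^2(H^1_0)}.$$
Since $U$ is arbitrary, the left side tends to zero.

This left side is the contribution of inertia when the $i$-th momentum equation is tested with $\Psi^n$. By (\ref{unif}) and Lemma \ref{press}, the contributions of $\bmu$, the drag, the force and the artificial pressure also tend to zero. What remains is
$$\int_Q\va\,G_i^n\tilde h^n\to0.$$
The choice $\tilde h^n=h^n$ is the first assertion. Next, $J_n$ is symmetric and $J_n(\va h^n)-\va J_nh^n\to0$ uniformly. The choice $\tilde h^n=J_nh^n$ therefore gives $\int\va\,h^nJ_nG^n_i\to0$ for every $i$. The second assertion follows because
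$$\dv v^n=\bnu_n^{-1}G^n=\tau^{-1}(G^n-\bC J_nG^n).$$
\end{proof}

We now apply Proposition \ref{young} to the sequence $(\rho^n,J_np^n,\dv u^n)$. We denote the corresponding variables by $(s,y,d)\in[0,\infty)^K\times\R^K\times\R^K$, and we write $P(s)=(P_i(s_i))_i$. Then $\la s\ra=\rho$, $\la d\ra=\dv u$ and $\la|d|^2\ra\in L^1$. The second limit in (\ref{fl}), with $j=i$, says that almost everywhere in $Q$
\begin{equation}\label{cov}
\tau\Cov\big(b(s_i),d_i\big)=\Cov\big(b(s_i),(P(s)-\bC y)_i\big).
\end{equation}
A countable subset of $\cB$ is uniformly dense among the continuous functions having a finite limit at infinity. So, outside one null set, (\ref{cov}) holds for all such functions $b$.

The pressures are not known to be square integrable, but their oscillations are. The following bound is in the spirit of Feireisl's estimate of the oscillation defect measure \cite{F}.

\begin{proposition}\label{var}
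The function $V_i=\Var(s_i^{\gamma_i})$ belongs to $L^1(Q)$.
\end{proposition}

\begin{proof}
Take $j=i$, $b=T_k(s_i^{\gamma_i})$ and $0\le\va\le1$ in the first limit of (\ref{fl}). Since $0\le T_k'\le1$,
$$a_i\int_Q\va\Var(b)\le\int_Q\va\Cov(b,P_i)=\lim_n\int_Q\va\,h^n(\bnu_n\dv u^n)_i\le C\Big(\int_Q\Var(b)\Big)^{1/2}.$$
The constant depends neither on $k$ nor on $\va$. We let $\va$ increase to $1$, and then use Fatou's lemma as $k\to\infty$.
\end{proof}

\section{The mass conservation equations}\label{s4}
In this section we fix one constituent and drop its index. Thus $s$ and $d$ are scalar. We write
$$D=D_u,\qquad e=d-\dv u,\qquad\sigma=\la e^2\ra^{1/2},\qquad\pi=\la s^\gamma\ra,\qquad r=1+\frac1\gamma.$$
We have $\la e\ra=0$, $\sigma\in L^2$ and $V\in L^1$. Outside $Q$ the law of $s$ is a Dirac mass and $\sigma=V=0$. For $t<0$ this comes from the strong convergence of the initial densities.

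Passing to the limit in (\ref{ren}) gives, for $b\in\cB$,
\begin{equation}\label{Db}
D\la b\ra=\mathcal R[b]:=-\la sb'\ra\dv u-\la(sb'-b)e\ra\qquad\text{in }\mathcal D'(\widetilde Q).
\end{equation}
Equations of this type for the Young measure of the density go back to Serre \cite{S}; see also \cite{PS}. We first extend (\ref{Db}) to some unbounded functions.

\begin{lemma}\label{unb}
Let $0\le H\in C^1([0,\infty))$ tend to infinity at infinity, with $|sH'|\le C(1+H)$ and $|H'|\le C(1+s^{\gamma-1})$. Then for every $\Theta\in\cB$,
$$D\Theta(\la H\ra)=\Theta'(\la H\ra)\,\mathcal R[H]\in L^1(\widetilde Q).$$
\end{lemma}

\begin{proof}
The function $b_k=T_k(H)$ belongs to $\cB$. By (\ref{Db}) and Proposition \ref{chain}, the formula holds for $b_k$. Uniformly in $k$,
$$|sb_k'|\le C(1+b_k),\qquad|b_k(s)-b_k(s')|\le C(1+|s^\gamma-s'^\gamma|).$$
The second bound gives $\Var(b_k)\le C(1+V)$. On the set where $\Theta'(\la b_k\ra)\ne0$, the mean $\la b_k\ra$ is bounded, so $\la b_k^2\ra\le C(1+V)$. Hence
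$$|\Theta'(\la b_k\ra)\mathcal R[b_k]|\le C\big(|\dv u|+(1+V)^{1/2}\sigma\big)\in L^1.$$
Almost everywhere $\la H^2\ra<\infty$, and so $\la b_k\ra\to\la H\ra$ and $\mathcal R[b_k]\to\mathcal R[H]$. We conclude by dominated convergence.
\end{proof}

We now define the oscillation functional. Set
$$\beta(z)=(z^\gamma-1)^{[1/\gamma]},\qquad\phi(z)=z\int_1^z\frac{\beta(\xi)}{\xi^2}\,d\xi.$$
Since $\beta(z)=-1+O(z^\gamma)$ near zero, $\phi\in C^1([0,\infty))$ and $\phi(0)=1$. The function $z\phi'-\phi=\beta$ is increasing, so $\phi$ is convex. It is nonnegative and vanishes only at $z=1$. We have $\phi(z)\le|z-1||\beta(z)|$, and $\phi(z)\sim z\log z$ at infinity. Thus
\begin{equation}\label{phib}
\phi\le C(|\beta|+|\beta|^\gamma).
\end{equation}
For $m>0$ put
$$H_m(s)=m\phi(s/m),\qquad B_m(s)=(s^\gamma-m^\gamma)^{[1/\gamma]},$$
and let $B_0(s)=s$. Each $H_m$ satisfies the assumptions of Lemma \ref{unb}, and
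\begin{equation}\label{euler}
sH_m'-H_m=B_m=-m\,\p_mH_m.
\end{equation}

\begin{definition}
The oscillation functional of the constituent is $\displaystyle\cF(t,x)=\inf_{m>0}\la H_m\ra(t,x)$.
\end{definition}

At almost every point, $m\mapsto\la B_m\ra$ is continuous and strictly decreasing, from $\rho$ at $m=0$ to $-\infty$. It has a unique zero $m_*=m_*(t,x)\ge0$, and $m_*=0$ only where $\rho=0$. By (\ref{euler}), $\la H_m\ra$ is strictly decreasing for $m<m_*$ and strictly increasing for $m>m_*$. Every minimizing sequence therefore converges to $m_*$. It follows that
\begin{equation}\label{dirac}
\cF=0\quad\text{if and only if the law of $s$ is a Dirac mass.}
\end{equation}
We write $B=B_{m_*}$, so that $\la B\ra=0$.

\begin{lemma}\label{bounds}
Almost everywhere, $\ \cF\le C\min(\pi^{1/\gamma},V^{1/(2\gamma)})\ $ and $\ \la|B|^{\gamma+1}\ra\le V^{r/2}$.
\end{lemma}

\begin{proof}
We may assume $\pi>0$. Let $M=\la|s^\gamma-\pi|\ra$, so that $M\le\min(2\pi,V^{1/2})$. Choosing $m=\pi^{1/\gamma}$ and using (\ref{phib}), we find
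$$\cF\le C(M^{1/\gamma}+\pi^{1/\gamma-1}M)\le CM^{1/\gamma}.$$
The convex function $c\mapsto\la|s^\gamma-c|^r\ra$ has derivative $-r\la B\ra=0$ at $c=m_*^\gamma$. Since $r<2$, this gives
$$\la|B|^{\gamma+1}\ra=\la|s^\gamma-m_*^\gamma|^r\ra\le\la|s^\gamma-\pi|^r\ra\le V^{r/2}.$$
\end{proof}

\begin{proposition}\label{evol}
The function $\la Be\ra$ is integrable on $Q$, and for almost every $t\in(0,T)$,
\begin{equation}\label{F}
\int_\Omega\cF(t)\,dx=-\int_0^t\int_\Omega\la Be\ra.
\end{equation}
\end{proposition}

\begin{proof}
Since $\gamma+1>2$, Lemma \ref{bounds} gives $|\la Be\ra|\le V^{1/(2\gamma)}\sigma\in L^1(Q)$.

\emph{Step 1: a cutoff.} Let $0\le\chi_1\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R\ge1$ set $\chi=\chi_1(\pi/R)$. Lemma \ref{unb} with $H=s^\gamma$ gives
$$D\chi=-R^{-1}\chi_1'(\pi/R)\big(\gamma\pi\dv u+(\gamma-1)\la s^\gamma e\ra\big).$$
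As $\la e\ra=0$, we have $|\la s^\gamma e\ra|\le V^{1/2}\sigma$. Using $\cF\le CV^{1/(2\gamma)}$ for the first term and $\cF\le C\pi^{1/\gamma}\le CR$ for the second, we obtain
\begin{equation}\label{cut}
\cF|D\chi|\le C\,1_{\pi\ge R}\big(V^{1/(2\gamma)}|\dv u|+V^{1/2}\sigma\big).
\end{equation}
The right side tends to zero in $L^1$ as $R\to\infty$.

\emph{Step 2: finite minima.} Let $(m_j)_{j\ge1}$ be dense in $(0,\infty)$. Let $\cF_k=\min_{j\le k}\la H_{m_j}\ra$, and let $m^{k}(t,x)$ be the first $m_j$ which attains this minimum. Each $\la H_{m_j}\ra$ is bounded on $\{\pi\le2R\}$. Choose $\Theta\in\cB$ equal to the identity on an interval containing these values for $j\le k$. We apply Lemma \ref{unb} and (\ref{min}) to the functions $\Theta(\la H_{m_j}\ra)$, and then Proposition \ref{chain} to the product of their minimum with $\chi$. In view of (\ref{euler}), this yields
\begin{equation}\label{Fk}
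\p_t(\chi\cF_k)+\dv(\chi\cF_ku)=\cF_kD\chi-\chi\la B_{m^k}\ra\dv u-\chi\la B_{m^k}e\ra.
\end{equation}

\emph{Step 3: the limit $k\to\infty$.} On $\{\pi\le2R\}$ the density $\rho$ is bounded, and by Jensen's inequality
$$m^k\phi(\rho/m^k)\le\cF_k\le\la H_{m_1}\ra\le C_R.$$
Since $\phi(0)=1$, it follows that $m^k\le C_R$ on this set. As $|B_m(s)|\le\max(s,m)$, the right side of (\ref{Fk}) is dominated by the integrable function
$$C_R\big(|D\chi|+|\dv u|+(1+V)^{1/2}\sigma\big).$$
Almost everywhere, $\cF_k\to\cF$ and $m^k\to m_*$. In particular $\la B_{m^k}\ra\to0$, so the term containing $\dv u$ disappears:
$$\p_t(\chi\cF)+\dv(\chi\cF u)=\cF D\chi-\chi\la Be\ra\qquad\text{in }\mathcal D'(\widetilde Q).$$
By (\ref{dirac}), $\cF$ vanishes for $t<0$ and outside $\Omega$. We integrate in space and time, and let $R\to\infty$ with the help of (\ref{cut}).
\end{proof}

\section{The proof of Theorems \ref{th1} and \ref{th2}}\label{s5}
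\subsection{Strategy of the proof}
Let us describe the argument formally, for $\delta=0$ and a common exponent $\gamma$. By Proposition \ref{flux}, the production of Lions' defect $\la s_i\log s_i\ra-\rho_i\log\rho_i$ is
$$-\sum_j(\bnu^{-1})_{ij}\Cov(s_i,P_j(s_j)).$$
For small oscillations, a weighted sum of these terms is governed by the quadratic form with entries $w_i(\bnu^{-1})_{ij}P_j'(\rho_j)$. For a full matrix this form is indefinite where the densities have very different sizes.

The defect of potential energy is paired with the pressures, and so has the right sign. However, its equation contains a multiple of $\dv u_i$, which is unbounded. For one fluid, D. Bresch and C. Burtea \cite{BB} remove this term by taking the $\gamma$-th root of the defect, which makes it homogeneous of degree one in the density. With several fluids this operation multiplies each equation by a different factor, and the sign is lost again.

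The functional $\cF$ keeps their homogeneity, and so (\ref{F}) contains no $\dv u_i$. In addition, it is paired with $B_i$, which depends only on the deviation of $P_i(s_i)$ from a constant. The sum of the identities (\ref{F}) thus produces the expression (\ref{diss}).

\subsection{Proof of the existence}
We assume the hypotheses of Theorem \ref{th2}. For each group, set $r_l=1+1/\gamma^{(l)}$ and
$$\|x\|_l=\Big(\sum_{i\in I_l}w_i|x_i|^{r_l}\Big)^{1/r_l},$$
with the weights of (\ref{diss}). The matrix $\bnu^{-1}$ is block lower triangular, and its diagonal blocks are the inverses of those of $\bnu$. By Lemma \ref{tau} we can choose $\tau$ so small that $|\bC|<1$ and that the diagonal blocks $\bC_l$ of $\bC$ satisfy
\begin{equation}\label{contr}
\|\bC_lx\|_l\le\|x\|_l.
\end{equation}

\subsubsection*{Construction of approximate solutions}
Choose smooth positive densities $\rho_{0,i}^\delta$, constant near $\p\Omega$, and velocities $u_{0,i}^\delta\in C_c^\infty(\Omega)$ such that, as $\delta\to0$,
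$$\rho^\delta_{0,i}\to\rho_{0,i}\ \text{in }L^{\gamma_i},\qquad\delta\int_\Omega(\rho_{0,i}^\delta)^\Gamma\to0,\qquad\sqrt{\rho^\delta_{0,i}}\,u^\delta_{0,i}\to\frac{q_{0,i}}{\sqrt{\rho_{0,i}}}\ \text{in }L^2.$$
The initial momenta and energies then converge.

For fixed $\delta>0$, we solve $(S_\delta)$ by the scheme of \cite[Sections 2 and 3]{FNP}; see \cite[Chapter 7]{F} for general $N$. This is possible because the total viscosities are now coupled only through a smoothing operator. Indeed (\ref{nud}) gives
\begin{equation}\label{split}
\bnu_\delta=\tau\,{\rm Id}+J_\delta\bC\bnu_\delta.
\end{equation}

\emph{Artificial diffusion.} For $\e>0$, we add $\e\Delta\rho_i$ to the right side of the $i$-th mass equation, with the Neumann condition. We add $\e\n\rho_i\cdot\n u_i$ to the left side of the $i$-th momentum equation. We then project the momentum equations on a Galerkin space.

Each $\rho_i$ is positive and is determined by $u_i$ alone, through a linear parabolic problem. The mass matrix is block diagonal, and $\cL_\delta$ contributes a fixed linear map. The fixed point argument of \cite{FNP} thus gives a local solution. It is global by the identity
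$$\frac{dE}{dt}+\cL_\delta(u,u)+\e\sum_i\int_\Omega\frac{(P_i^\delta)'(\rho_i)}{\rho_i}|\n\rho_i|^2=\sum_i\int_\Omega\rho_if_i\cdot u_i.$$
By coercivity, each constituent satisfies the energy bounds of a single fluid. Multiplying its mass equation by $\rho_i$ also bounds $\sqrt\e\,\n\rho_i$ in $L^2(Q)$.

The Galerkin limit is taken for each constituent as in \cite[Section 2]{FNP}. In that step the viscous term is only required to converge weakly in $L^2(H^{-1})$, which holds here by linearity. We obtain solutions $(\rho^\e,u^\e)$ which satisfy the energy inequality and the above bounds.

Moreover, $\rho_i^\e$ is bounded in $L^{\Gamma+1}(Q)$ uniformly in $\e$. As in \cite[Section 3]{FNP}, this follows by testing with the Bogovskii operator applied to $\rho_i^\e$ minus its mean. That field is bounded in $L^\infty(H^1_0)$, so the contribution of $\cL_\delta$ is bounded.

\emph{The limit $\e\to0$.} The terms $\e\n\rho_i^\e$ and $\e\n\rho_i^\e\cdot\n u_i^\e$ tend to zero in $L^2(Q)$ and $L^1(Q)$ respectively. Along a subsequence, the convergences listed before Lemma \ref{press} hold, including (\ref{kin}). Call the limit $(\rho,u)$.

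We repeat the proof of Proposition \ref{flux} with $\Psi^\e=\va\n\Delta^{-1}(\rho_i^\e-\rho_i)$. This field is bounded in $L^\infty(W^{1,\Gamma})$ and tends to zero uniformly. Since $\Gamma\ge12$, the field $(\p_t+u_i^\e\cdot\n)\Psi^\e$ is bounded in $L^2(L^4)$, apart from the term $\va\n\Delta^{-1}\dv(\e1_\Omega\n\rho_i^\e)$. That term tends to zero in $L^2(Q)$, and it is paired with $\rho_i^\e(u_i^\e-U)$, which is bounded in $L^2(Q)$. The other terms containing $\e$ tend to zero as well.

The contribution of the last operator in (\ref{split}) also vanishes in the limit. Indeed $J_\delta\bC\bnu_\delta\dv u^\e$ is bounded in $L^2(H^1)$, while $\rho_i^\e\to\rho_i$ in $L^2(H^{-1})$. We obtain
$$\int_Q\va\big(\tau\dv u_i^\e-P_i^\delta(\rho_i^\e)\big)(\rho_i^\e-\rho_i)\to0.$$
As $P_i^\delta$ is increasing, the weak limit of $\rho_i^\e\dv u_i^\e$ is at least $\rho_i\dv u_i$. Now
$$\int_\Omega\rho_i^\e\log\rho_i^\e(t)+\int_0^t\int_\Omega\rho_i^\e\dv u_i^\e\le\int_\Omega\rho_{0,i}^\delta\log\rho_{0,i}^\delta.$$
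Since $\rho_i\in L^2$, Proposition \ref{chain} shows that the limit satisfies (\ref{ren}), and that it satisfies the last relation with equality. Hence
$$\limsup_{\e\to0}\int_\Omega\rho_i^\e\log\rho_i^\e(t)\le\int_\Omega\rho_i\log\rho_i(t).$$
By strict convexity, $\rho_i^\e\to\rho_i$ in $L^1(Q)$. The limit is therefore a finite energy weak solution of $(S_\delta)$.

\subsubsection*{Uniform bounds}
Taking $\delta=\delta_n\to0$, we get a sequence which satisfies $(\mathcal H)$. From now on we consider any such sequence. The case $\delta_n=0$ will give the second part of Theorem \ref{th2}.

The results of Sections \ref{s3} and \ref{s4} apply, and we need one more bound, on the variable $y$. If $g$ is convex and Lipschitz on $\R^K$, then $g(J_np^n)\le J_ng(p^n)$. By Lemma \ref{press} we can pass to the limit, and we find $\la g(y)\ra\le\la g(P(s))\ra$ almost everywhere in $Q$. By monotone convergence this extends to $g=\|\cdot-c\|_l^{r_l}$, where only the components in $I_l$ are involved. Thus, outside one null set,
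\begin{equation}\label{jensen}
\la\|y-c\|_l^{r_l}\ra\le\la\|P(s)-c\|_l^{r_l}\ra<\infty
\end{equation}
for all rational $c$, and then for all $c$ by continuity. Finiteness follows from Proposition \ref{var}.

\subsubsection*{Compactness arguments}
We prove by induction on $l$ that the law of $s_i$ is a Dirac mass almost everywhere, for every $i\in I_l$.

Assume this for the groups preceding $I_l$. For $j$ in those groups, $p_j^n$ and $J_np_j^n$ converge in $L^1_{loc}(Q)$, so the law of $y_j$ is a Dirac mass too. Since $\bC$ is block lower triangular, only $\bC_l$ contributes to (\ref{cov}) when $i\in I_l$.

Write $\gamma=\gamma^{(l)}$ and $r=r_l$. Let $\cF_i$, $m_{*,i}$, $B_i$ and $e_i$ be the objects of Section \ref{s4} for the $i$-th constituent. Fix a point of $Q$ outside the exceptional null sets, and put, for $i\in I_l$,
$$c_i=a_im_{*,i}^\gamma,\qquad X_i=P_i(s_i)-c_i,\qquad Y_i=y_i-c_i.$$
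Then
$$a_i^{1/\gamma}B_i=X_i^{[r-1]},\qquad\la B_i\ra=0.$$
We apply (\ref{cov}) with $b=\min(B_i,k)$ and let $k\to\infty$. Dominated convergence applies. Indeed, by Lemma \ref{bounds}, $B_i$ has a finite moment of order $\gamma+1$, which is the exponent conjugate to $r$. The variables $d_i$, $X$ and $Y$ have finite moments of order $r$, the last two by (\ref{jensen}). We obtain
$$\tau\la B_ie_i\ra=\la B_i\,(X-\bC_lY)_i\ra.$$
Young's inequality gives $X_i^{[r-1]}(X_i-Z_i)\ge\frac1r(|X_i|^r-|Z_i|^r)$ for every real $Z_i$. We take $Z=\bC_lY$, multiply by $w_i$ and sum. By (\ref{contr}) and (\ref{jensen}),
\begin{equation}\label{sign}
\tau\sum_{i\in I_l}w_ia_i^{1/\gamma}\la B_ie_i\ra\ge\frac1r\Big(\la\|X\|_l^r\ra-\la\|\bC_lY\|_l^r\ra\Big)\ge0.
\end{equation}
Proposition \ref{evol} now yields, for almost every $t$,
$$\sum_{i\in I_l}w_ia_i^{1/\gamma}\int_\Omega\cF_i(t)\,dx\le0.$$
Each $\cF_i$ is nonnegative, so it vanishes. By (\ref{dirac}) the induction is complete. Consequently $\rho^n\to\rho$ in $L^1(Q)$, which proves the second part of Theorem \ref{th2}.

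It remains to check that, for the approximations constructed above, $(\rho,u)$ is a solution. By Lemma \ref{press}, $P_i^{\delta_n}(\rho_i^n)\to P_i(\rho_i)$ in $L^1_{loc}(Q)$. The viscous terms converge because the adjoints of $\bnu_n$ converge strongly, and the convective terms were treated in Section \ref{s3}. Strong convergence of the densities gives (\ref{ren}). The initial data are attained, by convergence in $C_w$.

Finally, expanding $\cL_{\delta_n}(u^n-u,u^n-u)\ge0$ shows that
$$\int_0^t\cL(u,u)\le\liminf_n\int_0^t\cL_{\delta_n}(u^n,u^n).$$
We integrate the energy inequality against a nonnegative function of time, and pass to the limit using the convergence of the kinetic energy and Fatou's lemma. This gives the energy inequality for $(\rho,u)$ and ends the proof of Theorem \ref{th2}.\hfill$\Box$

\subsection{Proof of Theorem \ref{th1} and Corollary \ref{cor}}
In each case we check that $\bnu$ is $\gamma$-dissipative, and we apply Theorem \ref{th2} with one group. The first case of the corollary is Lemma \ref{H}.

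When $K=2$, the spectral radius in that case equals $(|\nu_{12}\nu_{21}|/(\nu_{11}\nu_{22}))^{1/2}$. A symmetric positive definite matrix satisfies $\nu_{12}^2<\nu_{11}\nu_{22}$. This proves Theorem \ref{th1}.

In the second case, $A=\Lambda-\eta\otimes\eta$ for a diagonal matrix $\Lambda$ and a vector $\eta$. Conjugation by a diagonal matrix of signs turns $A$ into the matrix with diagonal entries $A_{ii}$ and off-diagonal entries $-|A_{ij}|$. The latter is thus positive definite. Hence the symmetric matrix with zero diagonal and off-diagonal entries $|A_{ij}|/\sqrt{A_{ii}A_{jj}}$ has largest eigenvalue less than one. By the Perron--Frobenius theorem this eigenvalue is its spectral radius. This matrix is similar to the one in the first case, which therefore applies.

In the third case, (\ref{diss}) holds for $\gamma=1$ and $w_i=1$, since $\bnu^{-1}$ is positive definite. By compactness of the unit sphere and homogeneity, it holds for $\gamma$ close to $1$.\hfill$\Box$

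\section{Appendix}
We prove the two facts about matrices that were used above.

\begin{lemma}\label{tau}
Let $r>1$, $w_i>0$ and $\|x\|^r=\sum_iw_i|x_i|^r$. Suppose that $\sum_iw_ix_i^{[r-1]}(Ax)_i>0$ for all $x\ne0$. Then for all small $\tau>0$, the matrix ${\rm Id}-\tau A$ has operator norm less than one for $\|\cdot\|$.
\end{lemma}

\begin{proof}
The function $\|\cdot\|^r$ is of class $C^1$. Uniformly on its unit sphere,
$$\|x-\tau Ax\|^r=1-r\tau\sum_iw_ix_i^{[r-1]}(Ax)_i+o(\tau),$$
and the sum has a positive minimum there.
\end{proof}

The second lemma is a variant of the classical diagonal scaling of $M$-matrices (see \cite{BP}).

\begin{lemma}\label{H}
Let $A$ have positive diagonal entries. Suppose that the matrix $M$ given by $M_{ii}=0$ and $M_{ij}=|A_{ij}|/A_{ii}$ for $i\ne j$ has spectral radius less than one. Then for every $r>1$ there are $w_i>0$ such that $\sum_iw_ix_i^{[r-1]}(Ax)_i>0$ for all $x\ne0$.
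\end{lemma}

\begin{proof}
Let $\widehat A={\rm diag}(A_{ii})({\rm Id}-M)$. By the Neumann series, $\widehat A^{-1}$ has nonnegative entries and a positive diagonal. So the vectors $\xi$ and $\eta$ defined by $\widehat A\xi=\widehat A^{T}\eta=(1,\dots,1)$ have positive entries.

Set $w_i=\eta_i\xi_i^{1-r}$ and $z_i=|x_i|/\xi_i$. The off-diagonal entries of $\widehat A$ are nonpositive, so Young's inequality gives
$$
\begin{aligned}
\sum_iw_ix_i^{[r-1]}(Ax)_i&\ge\sum_{i,j}\eta_i\widehat A_{ij}\xi_j\,z_i^{r-1}z_j
\ge\sum_{i,j}\eta_i\widehat A_{ij}\xi_j\Big(\frac{r-1}{r}z_i^r+\frac1rz_j^r\Big)\\
&=\sum_i\Big(\frac{r-1}{r}\eta_i+\frac1r\xi_i\Big)z_i^r.
\end{aligned}
$$
The last sum is positive when $x\neq0$.
\end{proof}

\end{document}
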